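\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Order of the synchronization transition in the random field Kuramoto model on complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when random pinning fields make synchronization discontinuous in the Kuramoto model on uncorrelated networks in the annealed approximation. Earlier work on Lorentzian frequencies concluded that on scale-free networks this requires a degree exponent $\gamma>5$. We show that the threshold is $\gamma=4$, and that it is the same for every symmetric unimodal frequency distribution. For a power-law degree density with $2<\gamma\le4$, the order parameter is a continuous single-valued function of the coupling for all isotropic fields. For $\gamma>4$, and on any network with a finite third degree moment, strong homogeneous fields always produce hysteresis. The proofs rest on an exact mapping of the steady states onto those of a Kuramoto model without fields, together with a linear stability analysis. For Lorentzian frequencies we count all synchronized branches and find the tricritical exponents. We also find a tricritical line for $4<\gamma<5$, given by the zero of a Legendre function of degree $\gamma-3$. Gaussian fields produce no hysteresis on any network.
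\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

The Kuramoto model is the standard description of how oscillators with different natural frequencies come to share a rhythm \cite{Kuramoto,Rodrigues}. With all-to-all coupling and a peaked frequency distribution, synchrony sets in continuously. On a network with degree distribution $P(q)\propto q^{-\gamma}$, the hubs change the critical exponents when $\gamma<5$ and remove the threshold when $\gamma\le3$ \cite{Lee2005,Dorogovtsev,Yoon}.

Random pinning fields compete with the coupling. Strogatz \emph{et al.} \cite{Strogatz1989} found that they make the transition of identical, globally coupled oscillators discontinuous. The mean-field random field $XY$ model behaves similarly \cite{Shukla,Sumedha}. Lopes \emph{et al.} \cite{Lopes} extended the problem to annealed networks with Lorentzian frequencies. For fields of equal magnitude $h$ they located a tricritical point at $h=\sqrt2$ on the complete graph and for $\gamma>5$. For $\gamma\le5$ they concluded that the transition is continuous at every $h$, and this conclusion has entered the review literature \cite{DSouza}. Their argument is an expansion at small order parameter whose leading nonlinear coefficient, an integral, was left unevaluated. For the random field Ising model, Lee, Jeong, and Noh \cite{LeeJeongNoh} had shown that the analogous integral can take either sign.

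Here we analyze the full nonlinear steady-state equation, for any symmetric unimodal frequency distribution and any isotropic field distribution. Our main result is that \emph{pinning can cause hysteresis on a network with a power-law degree density if and only if $\gamma>4$}. This corrects Ref.~\cite{Lopes} in the range $4<\gamma\le5$. For $\gamma\le4$ it excludes jumps along the whole synchronized branch, not only near its onset. The result is a case of a criterion that applies to every degree distribution and involves neither the frequencies nor the fields.

Section~\ref{model} defines the model, maps it onto a model without fields, and settles the linear stability of its steady states. Section~\ref{critical} gives the exact phase diagram for Lorentzian frequencies and then proves the general criterion. Section~\ref{conclusion} discusses the results and their scope.

\section{Random field Kuramoto model}
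\label{model}

\subsection{Annealed network approximation}

The phases of $N$ oscillators on a network with adjacency matrix $a_{ij}$ obey
\begin{equation}
\dot\theta_i=\omega_i+K\sum_j a_{ij}\sin(\theta_j-\theta_i)+h_i\sin(\phi_i-\theta_i).
\end{equation}
As in Ref.~\cite{Lopes}, the fields $h_ie^{i\phi_i}$ are static in the frame that rotates at the central frequency, and $a_{ij}$ is replaced by $q_iq_j/(N\langle q\rangle)$, where $q_i$ is the degree of node $i$. With the order parameter $z=\sum_jq_je^{i\theta_j}/(N\langle q\rangle)$, this gives
\begin{equation}
\dot\theta_i=\omega_i+\operatorname{Im}(H_ie^{-i\theta_i}),\quad H_i=Kq_iz+h_ie^{i\phi_i}.
\end{equation}
We take $N\to\infty$. The degrees are positive, with $\langle q^{1+\epsilon}\rangle<\infty$ for some $0<\epsilon<1$. The complete graph with coupling $K/N$ corresponds to $q\equiv1$.

\subsection{Random fields}

The variables $\omega$, $q$, $h$, and $\phi$ are independent, and $\langle\cdots\rangle$ is the average over them. The direction $\phi$ is uniform on the circle. The magnitude $h\ge0$ may have any distribution. We call the fields \emph{homogeneous} if $h$ is a constant, and \emph{Gaussian} if their two Cartesian components are independent centered normal variables.

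The frequency density $g(\omega)$ is \emph{unimodal}. By this we mean that it is even, bounded, and nonincreasing for $\omega\ge0$, with $g(0)=g(0^+)$. Its Fourier transform is $\hat g(k)$. The Lorentzian $g=1/[\pi(1+\omega^2)]$ has $\hat g=e^{-|k|}$.

\subsection{Ott-Antonsen method}

Let $b$ be the mean of $e^{i\theta}$ over the oscillators with given $(\omega,q,h,\phi)$. The Ott-Antonsen equations \cite{Ott,Lopes} are
\begin{equation}
\dot b=-pb+\tfrac12(H-H^*b^2),\qquad z=\frac{\langle qb\rangle}{\langle q\rangle},
\label{eq:OA}
\end{equation}
with $p=-i\omega$. In a steady state, locked oscillators sit at their stable phase and drifting oscillators have their stationary density. This selects
\begin{equation}
b(p,H)=\frac{H}{p+s},\qquad s=\sqrt{p^2+|H|^2},
\label{eq:b}
\end{equation}
where $\operatorname{Re}s>0$ for $\operatorname{Re}p>0$, and values on the imaginary axis are limits from that side. Note that $|b|\le1$. By rotational symmetry we may take $z=r\ge0$. Writing $x=Kr$, we have
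\begin{equation}
r=F(x)\equiv\frac{1}{\langle q\rangle}\big\langle q\,b(-i\omega,qx+he^{i\phi})\big\rangle .
\label{eq:sc}
\end{equation}
For the Lorentzian, the average over $\omega$ sets $p=1$, and Eq.~(\ref{eq:sc}) becomes the equation studied in Ref.~\cite{Lopes}.

\subsection{Effective frequencies}

The key identity is that, for $y>0$ and $\operatorname{Re}p\ge0$,
\begin{equation}
\big\langle b(p,y+he^{i\phi})\big\rangle_\phi=\big\langle b(p-ih\cos\phi,y)\big\rangle_\phi .
\label{eq:identity}
\end{equation}
\emph{In a steady state, a field of random direction acts exactly as an additional natural frequency $h\cos\phi$.}

To prove this, take $\operatorname{Re}p>0$. The Laplace transform of $J_1(t)/t$ and the integral representation of the Bessel function $J_1$ \cite{GR} give
\begin{align}
b(p,H)&=\int_0^\infty\frac{dk}{k}\,e^{-pk}\,\frac{H}{|H|}J_1(k|H|),\\
\frac{H}{|H|}J_1(k|H|)&=\int_0^{2\pi}\frac{d\alpha}{2\pi i}\,e^{i\alpha}\,e^{ik\operatorname{Re}(He^{-i\alpha})}.
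\label{eq:J1}
\end{align}
For $H=y+he^{i\phi}$, the average of Eq.~(\ref{eq:J1}) over $\phi$ is $J_0(kh)J_1(ky)$. Since $J_0(kh)=\langle e^{ikh\cos\phi}\rangle_\phi$, both sides of Eq.~(\ref{eq:identity}) equal $\int_0^\infty e^{-pk}J_0(kh)J_1(ky)\,dk/k$. The case $\operatorname{Re}p=0$ follows by bounded convergence.

The real part of $b(-i\omega,y)$ is $(1-\omega^2/y^2)_+^{1/2}$, where the subscript denotes the positive part. The imaginary part is odd in $\omega$. Hence
\begin{equation}
F(x)=\Big\langle\Big(1-\frac{\Omega^2}{x^2}\Big)_+^{1/2}\Big\rangle,\qquad \Omega=\frac{\omega+h\cos\phi}{q_*},
\label{eq:mapping}
\end{equation}
where $q_*$ has the distribution $qP(q)/\langle q\rangle$. This is Kuramoto's equation for all-to-all coupling, no fields, and frequencies $\Omega$. In particular, $F$ is increasing.

Let $\tilde g(u)=\langle g(u-h\cos\phi)\rangle$ be the density of $\omega+h\cos\phi$, and define $\chi(x)=F(x)/x$. Then
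\begin{align}
\chi(x)&=\frac{\langle q^2\Psi(qx)\rangle}{\langle q\rangle},
\label{eq:chi}\\
\Psi(y)&=\int_{-1}^1\sqrt{1-t^2}\,\tilde g(yt)\,dt.
\label{eq:Psi}
\end{align}
When $\hat g$ is integrable, we also have
\begin{equation}
\Psi(y)=\int_0^\infty\hat g(k)\,\langle J_0(kh)\rangle\,\frac{J_1(ky)}{ky}\,dk .
\label{eq:Fourier}
\end{equation}
The synchronized states form the curve
\begin{equation}
K=1/\chi(x),\qquad r=x\chi(x),\qquad x>0.
\end{equation}
It meets the incoherent state $r=0$ at
\begin{equation}
K_c=\frac1{\chi(0)}=\frac{2\langle q\rangle}{\pi\tilde g(0)\langle q^2\rangle},
\label{eq:Kc}
\end{equation}
which vanishes if $\langle q^2\rangle=\infty$. Since $\chi(x)\le1/x$, the curve extends to $K=\infty$.

\subsection{Stability of the steady states}
\label{stability}

The mapping holds for steady states only, so stability needs its own argument. We call a state stable if the linearization of Eq.~(\ref{eq:OA}) has no mode $e^{\lambda t}$ with $\operatorname{Re}\lambda>0$. For such analyses without fields, see Refs.~\cite{Mirollo,Omelchenko}. We show the following.

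\emph{A synchronized state is unstable if and only if $\chi'(x)>0$. When $K_c>0$, the incoherent state is unstable if and only if $K>K_c$.}

Write the steady local field as $H=Re^{i\vartheta}$ and let $b_0=b(p,R)$. Perturb $H$ by $e^{i\vartheta}(u_\parallel+iu_\perp)$ and $b$ by $e^{i\vartheta}\delta b$. Because $p+Rb_0=s$,
\begin{equation}
\delta\dot b=-s\,\delta b+\tfrac12\big[(1-b_0^2)u_\parallel+i(1+b_0^2)u_\perp\big].
\end{equation}
Reversing the sign of $\omega$ conjugates $b_0$ and $s$. For a mode $e^{\lambda t}$, the frequency averages of the two components of $\delta b$ are therefore $S_\parallel u_\parallel$ and $S_\perp u_\perp$, where
\begin{equation}
S_{\parallel,\perp}=\int_{-\infty}^\infty\frac{g(\omega)(1\mp b_0^2)}{2(\lambda+s)}\,d\omega=\int_0^\infty g\,\kappa\,d\omega .
\label{eq:S}
\end{equation}
In the last form we have paired $\omega$ with $-\omega$:
\begin{equation}
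\kappa=\begin{cases}n/(\lambda+\sqrt{R^2-\omega^2}),&\omega<R,\\ n\lambda/(\lambda^2+\omega^2-R^2),&\omega>R.\end{cases}
\end{equation}
Here $n=1\mp\operatorname{Re}b_0^2$ lies in $(0,2]$ almost everywhere. Both functions $S$ have three properties.

(i) \emph{If $\operatorname{Im}\lambda>0$ then $\operatorname{Im}S<0$, and if $\lambda$ is real then $\partial_\lambda S<0$.} The function $(1\mp b_0^2)/[2(\lambda+s)]$ is analytic for $\operatorname{Im}\omega>0$ and equals $i/(2\omega)+O(|\omega|^{-2})$ at infinity. Deforming the contour to a large semicircle gives $\int_0^\infty\kappa\,d\omega=\pi/2$ for every $\lambda$. For $\operatorname{Im}\lambda>0$, $\operatorname{Im}\kappa$ is negative below $\omega_\lambda=(R^2+|\lambda|^2)^{1/2}$ and positive above it. Thus
\begin{equation}
\operatorname{Im}S=\int_0^\infty[g(\omega)-g(\omega_\lambda)]\operatorname{Im}\kappa\,d\omega<0 .
\end{equation}
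For real $\lambda$ the same argument applies to $\partial_\lambda\kappa$.

(ii) \emph{$|S|\le1/\operatorname{Re}\lambda$ and $|S|\le C\min(1,1/R)$, with $C$ depending only on $g$ and $\arg\lambda$.} The first bound is immediate from Eq.~(\ref{eq:S}). For the second, the locked part is at most $2\int_0^Rg\,(R^2-\omega^2)^{-1/2}d\omega$ and the drifting part is at most $2g(R)\int_0^\infty|\lambda/(\lambda^2+v^2)|\,dv$. Now use $\int g=1$ and $g(\omega)\le\min[g(0),1/(2\omega)]$.

(iii) \emph{As $\lambda\to0^+$, $S_\parallel\to m'(R)$ and $S_\perp\to m(R)/R$}, where $m(R)=\int_{-R}^Rg\,(1-\omega^2/R^2)^{1/2}d\omega$. Indeed, for $R>0$ the drifting part vanishes in this limit, and the locked part has $n=2\omega^2/R^2$ or $n=2(1-\omega^2/R^2)$. For $R=0$ both limits are $\pi g(0)/2$.

We now insert $\delta H=Kq\,\delta z$. Cross terms cancel under $\phi\to-\phi$, so the real and imaginary parts of $\delta z$ decouple. Their characteristic equations are $D_1(\lambda)=1$ and $D_2(\lambda)=1$, with
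\begin{equation}
D_1=\frac{K}{\langle q\rangle}\big\langle q^2(S_\parallel\cos^2\vartheta+S_\perp\sin^2\vartheta)\big\rangle
\end{equation}
and with $S_\parallel$ and $S_\perp$ exchanged in $D_2$. For $x>0$ these averages converge by (ii), because $R\ge qx|\sin\phi|$ and $\min(1,1/R)\le R^{\epsilon-1}$.

By (i), every root with $\operatorname{Re}\lambda>0$ is real. By (i) and (ii), $D_j$ decreases to zero along the positive axis. A root therefore exists exactly when $D_j(0^+)>1$. The limits in (iii) are the derivatives of the static response $m(R)e^{i\vartheta}$ along and across $H$. It follows that $F$ is continuously differentiable for $x>0$ and that
\begin{equation}
D_1(0^+)=KF'(x),\qquad D_2(0^+)=KF(x)/x .
\end{equation}
For a synchronized state these equal $1+Kx\chi'(x)$ and $1$. For the incoherent state both equal $K/K_c$. This proves the claim.

Suppose now that $\chi(x_1)<\chi(x_2)$ for some $x_1<x_2$, and let $1/K$ lie between these two values. The largest solution of $\chi(x)=1/K$ exceeds $x_2$ and is stable. There is also a second stable state: the incoherent one if $K\le K_c$, and otherwise the smallest solution, which lies below $x_1$. If instead $\chi$ is nonincreasing, no interval of $K$ is bistable. So \emph{there is hysteresis exactly when $\chi$ increases somewhere}.

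\section{Critical behavior of the order parameter}
\label{critical}

Sections~\ref{complete} and \ref{scalefree} treat homogeneous fields with Lorentzian frequencies, the setting of Ref.~\cite{Lopes}. Section~\ref{general} treats the general model. In the Lorentzian case only two scenarios turn out to occur.

(C) $\chi'<0$ for all $x>0$. There is one synchronized state for each $K>K_c$ and none for $K\le K_c$. It is stable and grows continuously from $r=0$.

(D) $\chi'$ changes sign once, from positive to negative. Let $K_s=1/\max\chi<K_c$. There is no synchronized state for $K<K_s$. For $K_s<K<K_c$ there are two, the upper stable and the lower unstable. For $K\ge K_c$ there is one, and it is stable. The transition is of first order.

In scenario (C) with $K_c>0$, the exponents follow from $r\simeq x/K_c$ and $K-K_c\propto\chi(0)-\chi(x)$.

\subsection{Complete graph}
\label{complete}

Here $\chi=\Psi$. The effective density is
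\begin{equation}
\tilde g(u)=\frac1\pi\operatorname{Re}\big[(1-iu)^2+h^2\big]^{-1/2}.
\end{equation}
Differentiating, we find that $\tilde g'(u)$ has the sign of $-\sin\Theta$, where
\begin{equation}
\Theta=\tfrac32[\arctan(u+h)+\arctan(u-h)]-\arctan u .
\end{equation}
We have $\Theta(0)=0$, $\Theta(\infty)=\pi$, and $\Theta>-\pi/2$ for $u>0$. With $v=1+u^2$, the sign of $\Theta'$ is that of $2v^2+5h^2v-h^4-4h^2$. This polynomial increases with $v$ and equals $(2-h^2)(1+h^2)$ at $u=0$. Therefore, if $h\le\sqrt2$, then $\tilde g'<0$ for all $u>0$. If $h>\sqrt2$, then $\tilde g'$ changes sign once, from positive to negative, at some $u_*$.

The function $\Psi'$ inherits this pattern. By Eq.~(\ref{eq:Psi}),
\begin{equation}
\Psi'(y)=\frac2{y^3}\int_0^yu\sqrt{y^2-u^2}\,\tilde g'(u)\,du .
\end{equation}
For $h\le\sqrt2$ this is negative. For $h>\sqrt2$ it is positive when $y\le u_*$. When $y>u_*$, the ratio $(y^2-u^2)/(y^2-u_*^2)$ decreases with $y$ where $\tilde g'>0$ and increases with $y$ where $\tilde g'<0$. Hence $y^3\Psi'(y)/\sqrt{y^2-u_*^2}$ is strictly decreasing. Since $\Psi\to0$ at infinity, $\Psi'$ changes sign exactly once, at some $y_*$.

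The complete graph thus follows (C) for $h\le\sqrt2$ and (D) for $h>\sqrt2$. This confirms the tricritical point of Ref.~\cite{Lopes} and shows that there are no further branches.

We will need the integral \cite{GR}
\begin{equation}
\int_0^\infty k^\nu e^{-k}J_0(kh)\,dk=\Gamma(\nu+1)\,c^{\nu+1}\,\mathsf P_\nu(c),
\label{eq:Laplace}
\end{equation}
where $c=(1+h^2)^{-1/2}$ and $\mathsf P_\nu$ is the Legendre function. With Eq.~(\ref{eq:Fourier}) it gives $\Psi=c/2+\Psi_2y^2+\Psi_4y^4+\cdots$, where
\begin{equation}
\Psi_2=\frac{c^5(h^2-2)}{16},\qquad\Psi_4=\frac{c^5\,\mathsf P_4(c)}{16}.
\end{equation}
At $h=\sqrt2$ we have $\mathsf P_4(c)=-7/18$, so $r\propto(K-K_c)^{1/4}$ at the tricritical point.

\subsection{Scale-free networks}
\label{scalefree}

Let $P(q)=(\gamma-1)q^{-\gamma}$ for real $q\ge1$. A different lower cutoff only rescales $K$. We take $\gamma>3$ here; the range $2<\gamma\le3$ is covered in Sec.~\ref{general}. Equation~(\ref{eq:Fourier}) gives
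\begin{equation}
\Psi'(y)=-\frac1y\int_0^\infty\hat g(k)J_0(kh)J_2(ky)\,dk ,
\label{eq:Psiprime}
\end{equation}
so $y\Psi'$ is bounded and we may differentiate Eq.~(\ref{eq:chi}):
\begin{equation}
\begin{split}
\chi'(x)&=(\gamma-2)\,x^{\gamma-4}\,T(x),\\
T(x)&=\int_x^\infty y^{3-\gamma}\Psi'(y)\,dy .
\end{split}
\label{eq:T}
\end{equation}
If $h\le\sqrt2$, then $T<0$. If $h>\sqrt2$, then $T$ is strictly decreasing for $x<y_*$ and negative for $x\ge y_*$. One number therefore fixes the whole bifurcation diagram: \emph{scenario (C) holds if $T(0^+)\le0$, and scenario (D) holds if $T(0^+)>0$.}

\subsubsection{Homogeneous random fields, $\gamma\ge5$}

At small $y$, $\Psi'\simeq j\Psi_jy^{j-1}$, with $j=4$ if $h=\sqrt2$ and $j=2$ otherwise. For $h>\sqrt2$ this gives $T(0^+)=+\infty$. The transition is then of first order, \emph{including at $\gamma=5$}. For $h\le\sqrt2$ it is continuous, and Eq.~(\ref{eq:T}) yields
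\begin{equation}
\chi(0)-\chi(x)\propto\begin{cases}x^{\gamma-3},&\gamma<j+3,\\ x^j\ln(1/x),&\gamma=j+3,\\ x^j,&\gamma>j+3.\end{cases}
\end{equation}
The resulting exponents are listed in Table~\ref{table}. At the tricritical point the hubs affect the exponent up to $\gamma=7$.

\subsubsection{Homogeneous random fields, $3<\gamma<5$}

Now $T(0)=-A$ is finite. We insert Eq.~(\ref{eq:Psiprime}) and use Weber's integral for $\int_0^\infty t^{2-\gamma}J_2(t)\,dt$ \cite{GR}, which converges absolutely. The result is
\begin{equation}
A=\frac{2^{2-\gamma}\,\Gamma\big(\frac{5-\gamma}2\big)}{\Gamma\big(\frac{\gamma+1}2\big)}\int_0^\infty k^{\gamma-3}\hat g(k)J_0(kh)\,dk .
\label{eq:A}
\end{equation}
By Eq.~(\ref{eq:Laplace}), $A$ has the sign of $\mathsf P_\nu(c)$ with $\nu=\gamma-3$.

To locate the zeros, put $w=(1-c)/2$. It rises from $0$ to $1/2$ as $h$ goes from $0$ to $\infty$. We have
\begin{align}
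\mathsf P_\nu(c)&={}_2F_1(-\nu,\nu+1;1;w),
\label{eq:series}\\
\mathsf P_\nu(0)&=\frac{\sqrt\pi}{\Gamma(1+\frac\nu2)\,\Gamma(\frac{1-\nu}2)} .
\end{align}
For $0<\nu\le1$ the series is strictly decreasing in $w$, and $\mathsf P_\nu(0)\ge0$. So $A>0$ for all $h$ when $3<\gamma\le4$. For $1<\nu<2$ all coefficients beyond the linear one are positive. The series is then convex in $w$, starts at $1$, and ends at $\mathsf P_\nu(0)<0$. It has exactly one zero, which is simple.

\emph{For $4<\gamma<5$ there is thus a tricritical line $h_t(\gamma)$, the unique positive solution of}
\begin{equation}
\mathsf P_{\gamma-3}\Big(\frac1{\sqrt{1+h_t^2}}\Big)=0 .
\label{eq:line}
\end{equation}
\emph{The transition is continuous for $h\le h_t$ and of first order for $h>h_t$.} We have $h_t>\sqrt2$, because $A>0$ for $h\le\sqrt2$. The line ends at $h_t=\sqrt2$ when $\gamma=5$. Near $\nu=1$ and $c=0$, $\mathsf P_\nu(c)\simeq c-(\nu-1)$, so $h_t\simeq1/(\gamma-4)$ as $\gamma\to4^+$.

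The integral left unevaluated in Ref.~\cite{Lopes} is $\int_0^\infty y^{3-\gamma}(y\Psi)''dy=-(\gamma-2)A$. The continuous solution given there is real only when $A>0$. For example, at $\gamma=4.5$ the series (\ref{eq:series}) reads
\begin{equation}
1-\tfrac{15}4w+\tfrac{105}{64}w^2+\tfrac{105}{256}w^3+\cdots,
\end{equation}
and the later coefficients are positive and decreasing. At $h=2$ the first three terms sum to $0.089$, so $A>0$. At $h=3$ they sum to $-0.090$ and the remainder is below $0.025$, so $A<0$. Hence $2<h_t(4.5)<3$. The scale-free simulations of Ref.~\cite{Lopes} used $h=2$ and $\gamma\le4.5$, so they all lie on the continuous side of the line.

Integrating Eq.~(\ref{eq:T}) at small $x$ gives
\begin{equation}
\frac{\chi(x)-\chi(0)}{\gamma-2}=-\frac{A\,x^{\gamma-3}}{\gamma-3}-\frac{\Psi_2\,x^2}{5-\gamma}+O(x^4).
\end{equation}
Below the line, $r\propto(K-K_c)^{1/(\gamma-3)}$. On the line, $A=0$ and $\Psi_2>0$, so $r\propto(K-K_c)^{1/2}$. Just above it, $A\propto h_t-h$. Balancing the two terms gives the jump $\Delta r$ at $K_c$ and the width of the hysteresis loop:
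\begin{equation}
\begin{split}
\Delta r&\propto(h-h_t)^{1/(5-\gamma)},\\
K_c-K_s&\propto(h-h_t)^{2/(5-\gamma)}.
\end{split}
\end{equation}

\begin{table}[t]
\caption{Order parameter near $\delta=K-K_c=0$ for Lorentzian frequencies and homogeneous fields. Here $K_c=2\sqrt{1+h^2}\,\langle q\rangle/\langle q^2\rangle$. In every row with finite $h_t$, the transition is of first order for $h>h_t$.}
\label{table}
\begin{center}
\begin{tabular}{c|c|c|c}
\hline\hline
Network & $h_t$ & $h<h_t$ & $h=h_t$\\
\hline
Complete, $\gamma>7$ & $\sqrt2$ & $\delta^{1/2}$ & $\delta^{1/4}$\\
$\gamma=7$ & $\sqrt2$ & $\delta^{1/2}$ & $(\delta/|\ln\delta|)^{1/4}$\\
$5<\gamma<7$ & $\sqrt2$ & $\delta^{1/2}$ & $\delta^{1/(\gamma-3)}$\\
$\gamma=5$ & $\sqrt2$ & $(\delta/|\ln\delta|)^{1/2}$ & $\delta^{1/2}$\\
$4<\gamma<5$ & Eq.~(\ref{eq:line}) & $\delta^{1/(\gamma-3)}$ & $\delta^{1/2}$\\
$3<\gamma\le4$ & $\infty$ & $\delta^{1/(\gamma-3)}$ & none\\
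$2<\gamma\le3$ & $\infty$ & $K_c=0$ & none\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\subsubsection{Distributions with a power-law tail}

The direction in which the branch leaves $r=0$ depends only on the tail of $P$. Assume only that $\mathrm{Prob}(q>t)\simeq Bt^{1-\gamma}$ at large $t$, with $3<\gamma<5$. This allows integer degrees. With $\varphi(y)=y^3\Psi'(y)$,
\begin{equation}
\langle q\rangle x^3\chi'(x)=\int_0^\infty\varphi'(y)\,\mathrm{Prob}(q>y/x)\,dy .
\end{equation}
The bounds $|\tilde g'|\le C\min(u,1/u)$ and $|\tilde g''|\le C\min(1,u^{-2})$ imply $|\varphi'|\le C\min(y^3,y)$. Dominated convergence and an integration by parts then give, for $A\ne0$,
\begin{equation}
\chi'(x)\simeq-\frac{(\gamma-1)B}{\langle q\rangle}\,A\,x^{\gamma-4},\qquad x\to0 .
\label{eq:tail}
\end{equation}
So Eq.~(\ref{eq:line}) separates supercritical from subcritical onset on all such networks.

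Equations (\ref{eq:A}) and (\ref{eq:tail}) hold equally for normally distributed frequencies of unit variance. In that case $A$ has the sign of ${}_1F_1(2-\gamma/2;1;h^2/2)$ \cite{GR}. This is positive for $\gamma\le4$. For $4<\gamma<5$ every nonconstant term of its series is negative, so it has exactly one zero. A tricritical line again appears at $\gamma=4$, and we now explain why.

\subsection{Arbitrary frequency, field, and degree distributions}
\label{general}

\subsubsection{A criterion for hysteresis}

Let $F_0$ and $\chi_0=F_0/x$ be given by Eq.~(\ref{eq:mapping}) with $\omega\equiv0$ and $h\equiv1$, that is, with $\Omega=\cos\phi/q_*$. They describe identical oscillators in unit fields and depend only on the degree distribution. This special case controls all the others.

\emph{(a) If $\chi_0$ is nonincreasing, there is no hysteresis for any unimodal $g$ and any distribution of $h$. If $\chi_0$ is strictly decreasing, then so is $\chi$.}

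\emph{(b) If $\chi_0$ increases somewhere, then for every unimodal $g$ all sufficiently strong homogeneous fields produce hysteresis.}

To prove (a) we use two classical facts. By Khinchine's theorem \cite{Feller}, a unimodal $\omega$ is distributed as $LU$, with $U$ uniform on $[-1,1]$ and $L>0$ independent of $U$. By Archimedes' theorem, $U$ is distributed as the first coordinate of a uniform random unit vector $(e_1,e_2,e_3)$. Thus $\omega$ is the real part of the isotropic planar vector $\eta=L(e_1+ie_2)$.

The sum $\eta+he^{i\phi}$ is also isotropic. Its length $\rho$ is positive almost surely, since its real part has a density. Hence $\omega+h\cos\phi$ is distributed as $\rho\cos\phi'$, with $\phi'$ uniform and independent of $\rho$. Equation~(\ref{eq:mapping}) becomes
\begin{equation}
\chi(x)=\big\langle\rho^{-1}\chi_0(x/\rho)\big\rangle_\rho ,
\label{eq:mixture}
\end{equation}
which proves (a).

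For homogeneous fields, bounded convergence in Eq.~(\ref{eq:mapping}) gives
\begin{equation}
\lim_{h\to\infty}h\,\chi(hx)=\chi_0(x),\qquad x>0 .
\label{eq:strong}
\end{equation}
An inequality $\chi_0(x_1)<\chi_0(x_2)$ therefore carries over to $\chi$ for all large $h$. This proves (b).

\subsubsection{Networks without hysteresis: $2<\gamma\le4$}

\emph{Suppose that the degrees have a density and that $q^4P(q)$ is nondecreasing on $(0,\infty)$. Then, for every unimodal $g$ and every distribution of $h$, the synchronized state exists only for $K>K_c$. It is unique and stable, and $r(K)$ increases continuously from zero.}

The variable $\cos\phi/q_*$ is the projection of the planar vector $e^{i\phi}/q_*$. At distance $1/q$ from the origin, this vector has the density
\begin{equation}
\frac{q^4P(q)}{2\pi\langle q\rangle}
\label{eq:planar}
\end{equation}
per unit area. By hypothesis this density does not increase with the distance. It is therefore a mixture of uniform distributions on disks centered at the origin.

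A disk of radius $d$ projects to the semicircle law $f_d(u)=2(d^2-u^2)_+^{1/2}/(\pi d^2)$. So $\chi_0$ is a mixture of the functions $\int_{-1}^1\sqrt{1-t^2}f_d(xt)\,dt$, each of which is strictly decreasing in $x$. The claim follows from (a) and Sec.~\ref{stability}.

The power law of Sec.~\ref{scalefree} satisfies the hypothesis exactly when $\gamma\le4$. At $\gamma=4$ the vector $e^{i\phi}/q_*$ is uniform on the unit disk. This is the geometric origin of the threshold.

\subsubsection{Networks with a finite third moment: $\gamma>4$}

\emph{Suppose that $\langle q^3\rangle<\infty$. Then, for every unimodal $g$ and all sufficiently strong homogeneous fields, a stable synchronized state coexists with the stable incoherent state on an interval $K_s<K<K_c$. Moreover, $\limsup_{h\to\infty}K_s/K_c<1$.}

The function $\chi_0$ is given by Eqs.~(\ref{eq:chi}) and (\ref{eq:Psi}) with $\tilde g$ replaced by the arcsine density, $f(u)=1/(\pi\sqrt{1-u^2})$ for $|u|<1$ and $f=0$ otherwise. Both integrands below have a fixed sign, and
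\begin{equation}
\int_0^1\frac{f(u)-f(0)}{u^2}du=\frac1\pi=-\int_1^\infty\frac{f(u)-f(0)}{u^2}du .
\end{equation}
We substitute $u=qx|t|$, which produces one more factor of $q$. Since $\langle q^3\rangle<\infty$, Fubini's theorem applies and gives the sum rule
\begin{equation}
\int_0^\infty\frac{\chi_0(x)-\chi_0(0)}{x^2}\,dx=0 .
\label{eq:sumrule}
\end{equation}
The integrand is negative at large $x$. Hence $\chi_0(x_0)>\chi_0(0)$ for some $x_0$.

It remains to extend Eq.~(\ref{eq:strong}) to $x=0$. We have
\begin{equation}
\pi h\,\tilde g(0)=\int_{-h}^h\frac{g(\omega)\,d\omega}{\sqrt{1-\omega^2/h^2}}\to1 .
\end{equation}
Indeed, the range $|\omega|<h/2$ contributes $1$ in the limit, by dominated convergence. The rest is at most $\pi hg(h/2)$, which tends to zero because $g$ is monotone and integrable. Thus $h\chi(0)\to\chi_0(0)$. With $K_s=1/\sup\chi$,
\begin{equation}
\limsup_{h\to\infty}\frac{K_s}{K_c}\le\frac{\chi_0(0)}{\chi_0(x_0)}<1 .
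\end{equation}
Stability follows from Sec.~\ref{stability}.

The power law has $\langle q^3\rangle<\infty$ exactly when $\gamma>4$. Together with the previous result, this proves the threshold announced in Sec.~\ref{introduction}.

For bounded frequencies the required field is explicit. If $|\omega|\le\omega_m<h$, then $\rho\ge h-\omega_m$. By Eq.~(\ref{eq:mixture}), the sum rule (\ref{eq:sumrule}) then holds for $\chi$ itself, and $K_s<K_c$. For the uniform distribution on $[-\omega_m,\omega_m]$ this is sharp. When $h\le\omega_m$ and $u\ge0$, the density $\tilde g(u)=\mathrm{Prob}(h\cos\phi>u-\omega_m)/(2\omega_m)$ is nonincreasing, and so is $\chi$.

\subsubsection{Integer degrees}

Treating the degree as continuous, as Ref.~\cite{Lopes} does, matters at very strong fields. \emph{If some degree $q_0$ has positive probability, then case (b) holds, whatever the tail of $P$.}

To see this, write $F_0(x)=\langle qY_0(qx)\rangle/\langle q\rangle$, where $Y_0(y)=\langle(1-\cos^2\phi/y^2)_+^{1/2}\rangle_\phi$ is nondecreasing. For $y>1$,
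\begin{equation}
Y_0'(y)=\Big\langle\frac{\cos^2\phi}{y^2\sqrt{y^2-\cos^2\phi}}\Big\rangle_\phi ,
\end{equation}
which diverges logarithmically as $y\to1^+$. So $F_0$ is not Lipschitz near $x=1/q_0$. A nonincreasing $\chi_0$ would instead give $0\le F_0(x_2)-F_0(x_1)\le(x_2-x_1)\chi_0(x_1)$ for $x_1<x_2$.

Consider, for example, Lorentzian frequencies and integer degrees with a tail exponent $3<\gamma\le4$. By Eq.~(\ref{eq:tail}) the onset is continuous at every $h$. Yet sufficiently strong fields create a hysteresis loop further along the branch.

\subsubsection{Gaussian random fields}

\emph{For Gaussian fields of any strength, any unimodal $g$, and any degree distribution, the synchronized state is unique and stable, and $r(K)$ increases continuously from zero.}

In this case $h\cos\phi$ has a centered normal density $G$. Using $\omega=LU$ again, for $u>0$ we find
\begin{equation}
\tilde g'(u)=\Big\langle\frac{G(u+L)-G(u-L)}{2L}\Big\rangle_L<0 .
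\end{equation}
By Eqs.~(\ref{eq:chi}) and (\ref{eq:Psi}), $\Psi$ and $\chi$ are strictly decreasing. This extends the continuous onset reported in Ref.~\cite{Lopes} for Lorentzian frequencies to the entire branch and to all unimodal $g$.

\section{Conclusion}
\label{conclusion}

We have shown that the steady states of the random field Kuramoto model on an annealed network are those of the classical model with frequencies $(\omega+h\cos\phi)/q_*$. Their linear stability is decided by the slope of the self-consistency curve. As a consequence, whether pinning can cause hysteresis is a property of the degree distribution alone. It cannot when $q^4P(q)$ is nondecreasing, and it can whenever $\langle q^3\rangle$ is finite. For a power-law density these two conditions meet at $\gamma=4$, for every unimodal frequency distribution.

For Lorentzian frequencies, Table~\ref{table} and Eq.~(\ref{eq:line}) give the complete diagram of steady states. The exponents become anomalous at $\gamma=5$, where the fourth moment diverges, but the first-order transition survives until the third moment diverges. Between these values the tricritical field runs from $\sqrt2$ to infinity.

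Our results concern the annealed model with $N\to\infty$, its steady states, and their linear stability. They do not exclude distant time-dependent attractors. They also do not cover sparse quenched networks, where simulations without fields indicate that connectivity disorder can make a discontinuous transition continuous \cite{Um}. We have not carried out simulations. A direct test would be an annealed network with $\gamma=4.5$ and Lorentzian frequencies, for which we predict a continuous onset at $h=2$ and hysteresis at $h=3$.

\end{document}
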